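\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\res}{res}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\IE}{\mathit{IE}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Moduli of bundles on a curve and a tau function]{The Hodge numbers of moduli spaces of bundles on a curve as a tau function}
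\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Hodge numbers of the moduli spaces of semistable bundles of a fixed slope $d/r$ on a smooth projective curve, in all ranks at once, through a representation of an algebra of $q$-difference operators. They are encoded by a soliton tau function, an explicit sum over $r$-tuples of strict partitions in which the degree enters only through roots of unity. We deduce that, for every genus and every slope, their generating series satisfies a nonlinear $q$-difference equation and gives rise to an algebraic function at $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Quot schemes to moduli of bundles}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$. We write $E(-)$ for the Hodge--Deligne polynomial in the variables $u,v$, and set
$$
q=uv,\qquad s=-(uv)^{1/2},\qquad Z(t)=\frac{(1-ut)^g(1-vt)^g}{(1-t)(1-qt)}.
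$$
The Quot schemes of length $\ell$ quotients of a rank $n$ bundle $V$ on $C$ satisfy
\begin{equation}\label{eq:quot}
\sum_{\ell\geq 0}E(\quot_\ell(V))\,t^\ell=\prod_{i=0}^{n-1}Z(q^it).
\end{equation}
Marian and Negu\c{t} \cite{mn} explained this product by an action of a shifted Yangian, whose operators are elementary modifications of bundles. As in \cite{bgl}, letting $\ell$ tend to infinity computes the stack $\Bun_{n,e}$ of all bundles of rank $n$ and degree $e$. To record the answer, put
$$
p(z)=\Big(z+z^{-1}-\frac{u+v}{s}\Big)^g,\qquad
\zeta(z)=z^{1-g}Z(z/s)=\frac{p(z)}{z+z^{-1}-s-s^{-1}}.
$$
Then $s^{(1-g)n^2}E(\Bun_{n,e})$ is equal to
\begin{equation}\label{eq:b}
b_n=\frac{p(s)}{s-s^{-1}}\prod_{i=1}^{n-1}\zeta(s^{2i+1}).
\end{equation}

This paper concerns the moduli space $M(n,e)$ of semistable bundles. Elementary modifications do not preserve semistability, and the classical formula for the Betti numbers of $M(n,e)$ is an alternating sum which inverts the Harder--Narasimhan stratification. We show that a representation appears nonetheless, if one fixes the slope and sums over the rank.

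Fix coprime integers $r\geq 1$ and $d$. Let $\Bun^{ss}_{n,e}$ be the stack of semistable bundles, and define
$$
\beta_{n,e}=s^{(1-g)n^2}E(\Bun^{ss}_{n,e}),\qquad
\sS(x)=1+\sum_{k\geq1}\beta_{kr,kd}\,x^{kr}.
$$
Let $ih^{a,b}$ denote the Hodge numbers of intersection cohomology, and write
$$
\IE_k=\sum_{a,b}(-1)^{a+b}\,ih^{a,b}(M(kr,kd))\,u^av^b.
$$
We work over an algebraic closure $\BK$ of $\BQ(u,v)$. We choose $\rho\in\BK$ with $\rho^r=s$ and put $Q=\rho^2$, so that $Q^r=q$.

\subsection{A sum over strict partitions}

Let $\mu_r$ be the group of $r$-th roots of unity. A finite subset $\Lambda\subset\mu_r\times\BZ_{>0}$ amounts to an $r$-tuple of partitions with distinct parts. Summing over all such subsets, define
\begin{equation}\label{eq:tau}
\tau(x)=\sum_{\Lambda}\ \prod_{(\omega,n)\in\Lambda}\frac{\omega^{nd}\,b_n\,x^n}{r\,(Q^{2n}-1)}
\prod_{\{(\omega,n),(\omega',m)\}}
\frac{\frac{\omega}{\omega'}+\frac{\omega'}{\omega}-Q^{n-m}-Q^{m-n}}
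{\frac{\omega}{\omega'}+\frac{\omega'}{\omega}-Q^{n+m}-Q^{-n-m}},
\end{equation}
where the second product runs over unordered pairs of distinct elements of $\Lambda$. Below, $\Exp$ is the plethystic exponential in the variables $u,v,(uv)^{1/2},x$.

\begin{theorem}\label{thm:tau}
For all coprime $r\geq1$ and $d$, we have
$$
\tau(x)=\Exp\left(\sum_{k\geq1}\frac{s^{(1-g)k^2r^2}\,\IE_k}{(q-1)(q^{2k}-1)}\,x^{kr}\right).
$$
In particular, $E(M(r,d))$ is the coefficient of $x^r$ in $s^{(g-1)r^2}(q-1)(q^2-1)\,\tau(x)$.
\end{theorem}

The curve enters \eqref{eq:tau} only through the $b_n$, and the degree only through the phases $\omega^{nd}$.

\begin{remark}
For $r=1$, the left-hand side is a hook length sum. Let $c(\square)$ and $h(\square)$ be the content and the hook length of a box in the shifted diagram of a strict partition $\lambda$. Then
$$
\tau(qx)=\sum_{\lambda\text{ strict}}\frac{x^{|\lambda|}}{\prod_i(s^{\lambda_i}+s^{-\lambda_i})}
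\prod_{\square\in\lambda}\frac{p(s^{2c(\square)+1})}{(s^{h(\square)}-s^{-h(\square)})^2}.
$$
Theorem \ref{thm:tau} is thus a counterpart for vector bundles of the sums over partitions which compute the cohomology of character varieties and of Higgs moduli spaces \cite{hrv,mellit}.
\end{remark}

\subsection{A representation with a natural basis}

Let $y$ be a variable and put $z=y^{2r}$. On $\BK(y)((x))$, consider the operators
\begin{equation}\label{eq:operators}
\begin{aligned}
(\sm f)(y)&=(y^r+y^{-r})f(y),\\
(\se_jf)(y)&=y^jf(y/\rho)+x\,y^{-j}\zeta(sz)f(\rho y),\qquad j\equiv-d \pmod r.
\end{aligned}
\end{equation}
Up to a monomial and a dilation of $y$, the $n$-th power of the second summand of $\se_j$ is multiplication by the Quot series \eqref{eq:quot} at $t=z$. Expanding the definitions gives the relations
\begin{gather*}
\sm\,\se_j=\se_{j+r}+\se_{j-r},\qquad \se_j\,\sm=s^{-1}\se_{j+r}+s\,\se_{j-r},\\
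s\,\se_j^2-\se_{j+r}\se_{j-r}=x\rho^j\,\frac{z\,p(z/s)-p(sz)}{1-z},
\end{gather*}
where the last fraction is a polynomial in $\sm$.

Call a series $\psi(x,y)=1+\sum_{n\geq1}\psi_n(y)x^n$ \emph{normalized} if every $\psi_n\in\BK(y)$ is regular at $y=0$ and vanishes at $y=\infty$. To such a series we attach the vectors
\begin{equation}\label{eq:basis}
\Psi_k=y^k\,\psi(Q^kx,y),\qquad k\in\BZ.
\end{equation}

\begin{theorem}\label{thm:rep}
There is exactly one normalized series $\psi$ for which the $\BK((x))$-span of the vectors \eqref{eq:basis} is preserved by the operators $\se_j$. It has the following properties.
\begin{enumerate}
\item We have $\psi(x,0)=\sS(x)$.
\item The $\Psi_k$ are linearly independent, and the operators act on them by band matrices. Namely, $\sm\Psi_k$ is a combination of the $\Psi_l$ with $|l-k|\leq r$, and $\se_j\Psi_k$ is a combination of the $\Psi_l$ with $|l-k|\leq|j|+2r(g-1)$.
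\end{enumerate}
\end{theorem}

This determines the Hodge numbers of all the spaces $M(n,e)$ by a condition which mentions neither stability nor a recursion over strata.

\subsection{Difference equations}

The finite bandwidth in Theorem \ref{thm:rep} leads to a single equation which holds in all ranks.

\begin{theorem}\label{thm:difference}
The series $\sS(Q^kx)$, $k\in\BZ$, generate a finitely generated field extension of $\BK(x)$, of transcendence degree at most $16gr^2+4r$. In particular, there are an integer $N$ and a rational function $R$ such that
$$
\sS(Q^Nx)=R\big(x,\sS(x),\sS(Qx),\dots,\sS(Q^{N-1}x)\big).
$$
\end{theorem}

The proof produces a linear $q$-difference system of rank $2r$ in $y$, on which the substitution $x\mapsto Qx$ acts by a rational gauge transformation. The $q$-Painlev\'e and $q$-Garnier equations arise from systems of the same kind \cite{js,sakai}. For integral slope, the method gives short explicit identities, of which we record two.

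\begin{proposition}\label{prop:genus2}
Suppose that $g=2$, and write $P_n=E(M(n,1))$. For all $n\geq1$, we have
$$
P_{n+1}=\big(1+q^nE(C)+q^{2n+1}\big)P_n+\sum_{\substack{i+j=n\\ i,j\geq1}}q^{i(j+1)}\frac{(q^i-1)(q^{3j+1}-1)}{(q^n-1)(q-1)}\,P_iP_j.
$$
\end{proposition}

\begin{proposition}\label{prop:bilinear}
Let $r=1$, $d=0$ and $\alpha=u/s$, in any genus. Define $\tau'$ by \eqref{eq:b} and \eqref{eq:tau}, after replacing $\alpha$ by $q\alpha$ in one of the $g$ factors $z+z^{-1}-\alpha-\alpha^{-1}$ of $p(z)$. Then
$$
(1+s\alpha)\,\tau'(x)\tau(x)=\tau'(qx)\,\tau(x/q)+s\alpha\,\tau'(x/q)\,\tau(qx).
$$
\end{proposition}

\subsection{Algebraicity}

At $q=1$, the relations among the operators \eqref{eq:operators} define an affine surface, and the band matrices define a rational curve on it. A rigidity property of this curve yields the following.

\begin{theorem}\label{thm:algebraic}
For all coprime $r\geq1$ and $d$, the series
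$$
\prod_{k\geq1}\prod_{a,b}\big(1-u^{a-b}t^k\big)^{(-1)^{a+b+\dim M(kr,kd)}\,k\,ih^{a,b}(M(kr,kd))}
$$
is algebraic over $\BC(u,t)$.
\end{theorem}

\subsection{Other directions}

We indicate what the method does and does not give.

\begin{itemize}
\item Only the shape of the zeta function is used (see Subsection \ref{sub:general}). Theorems \ref{thm:rep} and \ref{thm:difference}, and the identity \eqref{eq:ratio} behind Theorem \ref{thm:tau}, therefore also hold for weighted counts of semistable bundles over a finite field.

\item Our representation consists of generating series. Unlike \cite{mn}, we do not construct operators on the cohomology groups themselves.

\item Marian and Negu\c{t} suggest in \cite{mn2} that Quot schemes may lead to a description of the derived category of $M(r,d)$. We do not obtain one. In particular, we do not settle the conjectures of \cite{gl} on decompositions into symmetric powers of $C$.

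\item The bound in Theorem \ref{thm:difference} is crude, and we do not determine the minimal order of the equation.
\end{itemize}

\subsection{Context and previous work}

Recursions for the Betti numbers of $M(r,d)$ were found by Harder--Narasimhan \cite{hn}, Desale--Ramanan \cite{dr} and Atiyah--Bott \cite{ab}, and refined to Hodge numbers in \cite{db,ek}. They were solved by Zagier \cite{zagier} and Laumon--Rapoport \cite{lr}. Mozgovoy and Reineke \cite{mr-ih} extracted the intersection cohomology of the singular moduli spaces from the solution. These results are our only geometric input.

Generating series over the rank were studied by Boden and Nicas \cite{bn}, who derived integral equations for them from Zagier's formula in their work on Casson invariants. The operators $\se_j$ were suggested by the wall-crossing formula for stable pairs in \cite{mr-pairs}, where the zeta function is conjugated by a Harder--Narasimhan series in a quantum torus. They have the form of the monopole operators of a rank one Coulomb branch \cite{bfn}. The identity \eqref{eq:a} below has a known geometric form in terms of framed bundles \cite{mr-ih}.

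The closest analogues of Theorems \ref{thm:difference} and \ref{thm:algebraic} concern quivers. Algebraic and $q$-difference equations for Kronecker moduli of central slope are proved in \cite{acmr}. The algebraicity of Donaldson--Thomas series goes back to Kontsevich and Soibelman; see \cite{mainiero}, and \cite{cs} for recent work on Kronecker quivers.

Our tools come from soliton theory. Defining a wave function by residue conditions and expanding its tau function by Cauchy's determinant are standard there (see \cite{sw}). The use of an extra operator preserving the space of wave functions follows Kac and Schwarz \cite{ks}.

\section{The wave function}

\subsection{Two known formulas}

Zagier's formula \cite{zagier} (see also \cite[Section 2]{mr-pairs}) states that
\begin{equation}\label{eq:zagier}
\beta_{n,e}=\sum_{n_1+\dots+n_k=n}b_{n_1}\cdots b_{n_k}\prod_{i=1}^{k-1}\frac{q^{(n_i+n_{i+1})\{N_ie/n\}}}{1-q^{n_i+n_{i+1}}}.
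\end{equation}
Here the $n_i$ are positive integers, $N_i=n_1+\dots+n_i$, and $\{\cdot\}\in[0,1)$ is the fractional part. The theorem of Mozgovoy and Reineke \cite[Theorem 1.1]{mr-ih} states that
\begin{equation}\label{eq:mr}
\sS(x)=\Exp\left(\sum_{k\geq1}\frac{s^{(1-g)k^2r^2}\,\IE_k}{q-1}\,x^{kr}\right).
\end{equation}

\subsection{General coefficients}\label{sub:general}

In Section \ref{sec:limit} we will need to vary $p$, so we work in the following generality. Let $\BK$ be a field of characteristic zero containing $\mu_{2r}$. Let $\rho\in\BK^\times$ be an element which is not a root of unity, and put $Q=\rho^2$, $s=\rho^r$, $q=s^2$. Let $p(z)=p(1/z)$ be a Laurent polynomial of degree $g$ over $\BK$. We set $\zeta(z)=p(z)/(z+z^{-1}-s-s^{-1})$, and take \eqref{eq:b} and \eqref{eq:zagier} as the definitions of $b_n$ and $\beta_{n,e}$. Then
\begin{equation}\label{eq:zeta}
\zeta(z)=\zeta(1/z),\qquad b_{n+1}=\zeta(s^{2n+1})\,b_n,\qquad
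\zeta(sz)=\frac{sz\,p(sz)}{(1-z)(1-qz)}.
\end{equation}
We abbreviate $\BF=\BK((x))$. Conditions on the poles or the growth in $y$ of a series in $x$ always refer to all of its coefficients.

\subsection{Residue conditions}

For $\ep\in\mu_{2r}$ and $n\geq0$, and for $f$ with at most a simple pole at $\ep\rho^{-n}$, put
$$
\res_{\ep,n}f=\big((1-q^nz)f\big)\big|_{y=\ep\rho^{-n}}.
$$

\begin{definition}\label{def:V}
Let $\sV$ be the $\BF$-vector space of those $f\in\BK(y)((x))$ which satisfy the following conditions.
\begin{enumerate}
\item For some $a,b\in\BZ$, we have $f=O(y^a)$ at $0$ and $f=O(y^b)$ at $\infty$.
\item All other poles of $f$ are simple and lie among the points $\ep\rho^{-n}$ with $\ep\in\mu_{2r}$ and $n\geq1$.
\item For all $\ep\in\mu_{2r}$ and $n\geq1$, we have
\begin{equation}\label{eq:residue}
\res_{\ep,n}f=\ep^{2nd}\,b_nx^n\,f(\ep\rho^n).
\end{equation}
\end{enumerate}
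\end{definition}

Zagier's sum acquires this structure once we add a variable to it. For $N\in\BZ$, set
\begin{equation}\label{eq:kappa}
\kappa_N(t)=\frac{t^{r\{Nd/r\}}}{1-t^r},\qquad\text{so that}\quad
\kappa_N(\omega t)=\omega^{Nd}\kappa_N(t)\quad\text{for }\omega\in\mu_r.
\end{equation}
We define the \emph{wave function}
\begin{equation}\label{eq:psi}
\psi(x,y)=1+\sum_{k\geq1}\ \sum_{n_1,\dots,n_k\geq1}b_{n_1}\cdots b_{n_k}\,x^{N_k}\,
\kappa_{N_k}(Q^{n_k}y^2)\prod_{i=1}^{k-1}\kappa_{N_i}(Q^{n_i+n_{i+1}}).
\end{equation}
From now on, $\Psi_k$ denotes the vector \eqref{eq:basis} attached to this series.

\begin{lemma}\label{lem:psi}
The series $\psi$ is normalized, $\psi(x,0)=\sS(x)$, and $\Psi_k\in\sV$ for all $k\in\BZ$.
\end{lemma}

\begin{proof}
The function $\kappa_N$ vanishes at $\infty$. Its value at $0$ is $1$ if $r$ divides $N$, and $0$ otherwise. Comparing with \eqref{eq:zagier} gives the first two claims.

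The poles of $\psi$ are as required in Definition \ref{def:V}. Only the terms with $n_k=n$ contribute to $\res_{\ep,n}\psi$, and for these
$$
\res_{\ep,n}\kappa_{N_k}(Q^ny^2)=\ep^{2N_kd}=\ep^{2nd}\,\ep^{2N_{k-1}d}.
$$
The term with $k=1$ contributes $\ep^{2nd}b_nx^n$. For $k\geq2$, formula \eqref{eq:kappa} gives
$$
\ep^{2N_{k-1}d}\,\kappa_{N_{k-1}}(Q^{n_{k-1}+n})=\kappa_{N_{k-1}}\big(Q^{n_{k-1}}(\ep\rho^n)^2\big).
$$
The term indexed by $(n_1,\dots,n_{k-1},n)$ therefore contributes $\ep^{2nd}b_nx^n$ times the term of $\psi(x,\ep\rho^n)$ indexed by $(n_1,\dots,n_{k-1})$. Hence $\psi$ satisfies \eqref{eq:residue}.

Replacing $x$ by $Q^kx$ multiplies the constant in \eqref{eq:residue} by $Q^{kn}$. Multiplication by $y^k$ undoes this, because $(\ep\rho^{-n})^k=Q^{-kn}(\ep\rho^n)^k$. Thus $\Psi_k\in\sV$.
\end{proof}

\subsection{The basis}

By Lemma \ref{lem:psi}, we have
\begin{equation}\label{eq:leading}
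\Psi_k=y^k+O(y^{k-1})\ \text{ at }\infty,\qquad
\Psi_k=\sS(Q^kx)\,y^k+O(y^{k+1})\ \text{ at }0.
\end{equation}

\begin{lemma}\label{lem:basis}
The $\Psi_k$ form an $\BF$-basis of $\sV$. If $f\in\sV$ is $O(y^a)$ at $0$ and $O(y^b)$ at $\infty$, then $f$ is a combination of the $\Psi_k$ with $a\leq k\leq b$.
\end{lemma}

\begin{proof}
Linear independence follows from \eqref{eq:leading}. Suppose that $b<a$ and $f\neq0$. By \eqref{eq:residue}, the coefficient of the lowest power of $x$ in $f$ has no poles outside $0$ and $\infty$. It is thus a nonzero Laurent polynomial whose exponents are at least $a$ and at most $b$, which is absurd. So $f=0$ when $b<a$. If $b\geq a$, we subtract a multiple of $\Psi_b$ to lower $b$ by one, and conclude by induction.
\end{proof}

\section{The action of the operators}

\subsection{Invariance}

So far the $b_n$ could have been arbitrary. The next statement is where the product formula \eqref{eq:b} and the functional equation of the zeta function enter.

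\begin{proposition}\label{prop:invariance}
The operators $\sm$ and $\se_j$ preserve $\sV$.
\end{proposition}

\begin{proof}
The function $y^r+y^{-r}$ takes the value $\ep^r(s^n+s^{-n})$ at both points $\ep\rho^{\pm n}$. This proves the claim for $\sm$.

Let $f\in\sV$. Since $\zeta(sz)$ is $O(z^{1-g})$ at $0$ and $O(z^{g-1})$ at $\infty$, the series $\se_jf$ satisfies condition (1) of Definition \ref{def:V}. The remaining poles of $f(y/\rho)$, $\zeta(sz)$ and $f(\rho y)$ lie at points $\ep\rho^{-n}$ with $n\geq0$, $n\in\{0,1\}$ and $n\geq2$, respectively. Hence $\se_jf$ has at most simple poles at these points, and no others.

Fix $\ep$ and $n$. Write $a=\ep\rho^{-n}$, $a'=\ep\rho^n$ and $c_m=\ep^{2md}b_mx^m$. The congruence $j\equiv-d\pmod r$ gives
\begin{equation}\label{eq:aa}
(aa')^j=\ep^{2j}=\ep^{-2d}.
\end{equation}

If $n\geq2$, then \eqref{eq:residue}, \eqref{eq:zeta} and \eqref{eq:aa} give
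\begin{align*}
\res_{\ep,n}(\se_jf)&=a^j\res_{\ep,n+1}f+x\,a^{-j}\zeta(s^{1-2n})\res_{\ep,n-1}f\\
&=a^jc_{n+1}f(\rho a')+x\,a^{-j}\zeta(s^{2n-1})\,c_{n-1}f(a'/\rho)\\
&=c_n\Big(a^j\ep^{2d}\,x\,\zeta(s^{2n+1})f(\rho a')+a^{-j}\ep^{-2d}f(a'/\rho)\Big)\\
&=c_n\,(\se_jf)(a').
\end{align*}

If $n=1$, the pole of the second summand of $\se_jf$ comes from $\zeta(sz)$. By \eqref{eq:zeta} we have $\res_{\ep,1}\zeta(sz)=b_1$. This summand therefore contributes $xa^{-j}b_1f(\ep)=c_1a^{-j}\ep^{-2d}f(a'/\rho)$, and the last two lines above remain valid.

If $n=0$, then $\res_{\ep,0}\zeta(sz)=-b_1$. Hence
$$
\res_{\ep,0}(\se_jf)=\big(\ep^{j+2d}-\ep^{-j}\big)\,b_1x\,f(\ep\rho)=0,
$$
so $\se_jf$ is regular at $y=\ep$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:rep}}

By Lemmas \ref{lem:psi} and \ref{lem:basis} and Proposition \ref{prop:invariance}, the series \eqref{eq:psi} is normalized, satisfies (1), and its vectors span an invariant space. The operator $\sm$ changes the order at $0$ and at $\infty$ by at most $r$, and $\se_j$ worsens each by at most $|j|+2r(g-1)$. Lemma \ref{lem:basis} then gives (2).

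For uniqueness, fix $j$. Let $\widetilde\psi$ be any normalized series whose vectors $\widetilde\Psi_l$ satisfy
$$
\se_j\widetilde\psi=\sum_l\widetilde c_l(x)\,\widetilde\Psi_l
$$
for finitely many $\widetilde c_l\in\BF$. Since $\widetilde\Psi_l\equiv y^l$ and $\se_j\widetilde\psi\equiv y^j$ modulo $x$, we have $\widetilde c_l\in\delta_{lj}+x\BK[[x]]$. Let $c_l$ be the corresponding coefficients for $\psi$.

Suppose that $(\widetilde\psi,\widetilde c_l)$ and $(\psi,c_l)$ agree modulo $x^n$ for some $n\geq1$. Let $\Delta(y)$ and $\Delta_l$ be the coefficients of $x^n$ in $\widetilde\psi-\psi$ and $\widetilde c_l-c_l$. Subtracting the two equations gives
$$
y^j\big(\Delta(y/\rho)-Q^{jn}\Delta(y)\big)=\sum_l\Delta_l\,y^l.
$$
The finite set of poles of $\Delta$ outside $0$ and $\infty$ is therefore stable under multiplication by $\rho$, so it is empty. As $\Delta$ is regular at $0$ and vanishes at $\infty$, we get $\Delta=0$, and then $\Delta_l=0$. By induction, $\widetilde\psi=\psi$. \qed

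\section{Determinants and the proof of Theorem \ref{thm:tau}}

\subsection{The wave function as a ratio of determinants}

For $\nu=(\omega,n)\in\mu_r\times\BZ_{>0}$, put
$$
a_\nu=\omega Q^{-n},\qquad a'_\nu=\omega Q^n,\qquad c_\nu=\frac{\omega^{nd}\,b_nx^n}{r}.
$$
Let $\tau(x;\eta)$ be the sum \eqref{eq:tau} in which the factor attached to each $\nu\in\Lambda$ is multiplied by $(a'_\nu-\eta)/(a_\nu-\eta)$.

\begin{proposition}\label{prop:det}
We have $\psi(x,y)=\tau(x;y^2)/\tau(x)$.
\end{proposition}

\begin{proof}
The series $\psi$ depends only on $\eta=y^2$. It has simple poles at the points $\eta=a_\nu$ and equals $1$ at infinity. Thus
$$
\psi=1+\sum_\nu w_\nu\phi_\nu,\qquad w_\nu=\frac{a_\nu}{a_\nu-\eta},
$$
for some $\phi_\nu\in\BK[[x]]$. The function $(1-q^n\eta^r)\,w_\nu$ takes the value $r$ at $\eta=a_\nu$. Condition \eqref{eq:residue} therefore says that $\phi_\nu=c_\nu\,\psi|_{\eta=a'_\nu}$. In matrix form, this reads
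$$
(1+K)\phi=c,\qquad K_{\nu\nu'}=\frac{c_\nu\,a_{\nu'}}{a'_\nu-a_{\nu'}}.
$$
The row of $K$ indexed by $(\omega,n)$ is divisible by $x^n$. Modulo any power of $x$, we are thus dealing with finite matrices. By the formula for the determinant of a rank one perturbation,
$$
\psi=1+w^T(1+K)^{-1}c=\frac{\det(1+K+c\,w^T)}{\det(1+K)}.
$$

By Cauchy's formula, the principal minor of $K$ on a finite set $\Lambda$ is
$$
\prod_{\nu\in\Lambda}\frac{c_\nu a_\nu}{a'_\nu-a_\nu}
\prod_{\{\nu,\nu'\}}\frac{(a'_\nu-a'_{\nu'})(a_\nu-a_{\nu'})}{(a'_\nu-a_{\nu'})(a_\nu-a'_{\nu'})}.
$$
This is the term of \eqref{eq:tau} indexed by $\Lambda$, so $\det(1+K)=\tau(x)$. Moreover,
$$
(K+c\,w^T)_{\nu\nu'}=(a'_\nu-\eta)\,K_{\nu\nu'}\,(a_{\nu'}-\eta)^{-1}.
$$
Expanding in principal minors again gives $\det(1+K+c\,w^T)=\tau(x;\eta)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:tau}}

Since $a'_\nu/a_\nu=Q^{2n}$, we have $\tau(x;0)=\tau(Q^2x)$. Setting $y=0$ in Proposition \ref{prop:det} gives
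\begin{equation}\label{eq:ratio}
\tau(Q^2x)=\sS(x)\,\tau(x).
\end{equation}
As $Q$ is not a root of unity, this equation has only one solution with constant term $1$. The substitution $x\mapsto Q^2x$ sends $x^r$ to $q^2x^r$, so it commutes with $\Exp$ on series in $x^r$. By \eqref{eq:mr}, the right-hand side in Theorem \ref{thm:tau} also solves \eqref{eq:ratio}. \qed

\begin{remark}
For $(r,d)=(2,1)$, three sets contribute to the coefficient of $x^2$ in \eqref{eq:tau}, namely $\{(1,2)\}$, $\{(-1,2)\}$ and $\{(1,1),(-1,1)\}$. Their terms add up to
$$
\frac{b_2}{q^2-1}-\frac{q\,b_1^2}{(q^2-1)^2},
$$
which gives the familiar formula for rank two and odd degree.
\end{remark}

\section{The difference equations}

\subsection{The proof of Theorem \ref{thm:difference}}

By Theorem \ref{thm:rep} and \eqref{eq:leading}, we have
\begin{equation}\label{eq:mband}
\sm\Psi_k=\Psi_{k+r}+\dots+\frac{\sS(Q^kx)}{\sS(Q^{k-r}x)}\,\Psi_{k-r}.
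\end{equation}
Both extreme coefficients are nonzero. By induction on $\delta\geq0$, the vectors $\sm^a\Psi_i$ with $0\leq a\leq\delta$ and $0\leq i<2r$ therefore span the same space as the $\Psi_l$ with $-\delta r\leq l<2r+\delta r$. In particular, the entries of the column vector $\mathbf\Psi=(\Psi_0,\dots,\Psi_{2r-1})^T$ generate $\sV$ over $\BF[\sm]$.

\smallskip
\noindent\emph{Step 1: a linear system.} Choose $j\equiv-d\pmod r$ with $-r\leq j<0$. The operators $\se_j$ and $\se_{j+r}$ move indices by at most $(2g-1)r$. Hence
$$
\se_j\mathbf\Psi=A_0(\sm)\mathbf\Psi,\qquad \se_{j+r}\mathbf\Psi=A_1(\sm)\mathbf\Psi,
$$
where $A_0$ and $A_1$ are $2r\times2r$ matrices of polynomials over $\BF$ of degree less than $2g$. Let $\BF_0\subset\BF$ be the field generated over $\BK(x)$ by their $16gr^2$ coefficients. The second summands in \eqref{eq:operators} cancel in $\se_{j+r}-y^{-r}\se_j$, and we obtain
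\begin{equation}\label{eq:lax}
y^j(y^r-y^{-r})\,\mathbf\Psi(y/\rho)=\big(A_1(y^r+y^{-r})-y^{-r}A_0(y^r+y^{-r})\big)\,\mathbf\Psi(y).
\end{equation}

\smallskip
\noindent\emph{Step 2: its formal solutions.} The fixed field of $y\mapsto y/\rho$ on $\BF((y^{-1}))$ is $\BF$. Solutions of \eqref{eq:lax} which are independent over $\BF$ are thus independent over $\BF((y^{-1}))$. Indeed, a shortest relation with one coefficient equal to $1$ must coincide with its shift. So the solutions in $(y^{2r}\BF[[y^{-1}]])^{2r}$ form an $\BF$-vector space of dimension at most $2r$.

These solutions are cut out by $\BF_0$-linear equations on the Laurent coefficients, each involving finitely many of them. Let $G$ be the $\BF_0$-vector space with one generator for each Laurent coefficient and with these equations as relations. The space of solutions is $\mathrm{Hom}_{\BF_0}(G,\BF)$, so $\dim G\leq2r$. Consequently, the Laurent coefficients of $\mathbf\Psi$ at $\infty$ span an $\BF_0$-subspace of $\BF$ of dimension at most $2r$.

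The same argument applies at $y=0$. All Laurent coefficients of $\mathbf\Psi$ at $0$ and $\infty$ therefore lie in a field $\BF_1$ generated over $\BF_0$ by at most $4r$ elements.

\smallskip
\noindent\emph{Step 3: all shifts lie in $\BF_1$.} Fix $k\in\BZ$. Consider the elements $f=\sum_{i=0}^{2r-1}R_i(\sm)\Psi_i$, where the $R_i$ are polynomials of degree at most $\delta$, subject to
$$
f=y^k+O(y^{k-1})\ \text{ at }\infty,\qquad f=O(y^k)\ \text{ at }0.
$$
These conditions form a finite system of linear equations over $\BF_1$ for the coefficients of the $R_i$. For large $\delta$, the system has a solution over $\BF$, given by $\Psi_k$. It therefore has a solution over $\BF_1$. By Lemma \ref{lem:basis}, every solution has $f=\Psi_k$. The coefficient of $y^k$ in $\Psi_k$ at $0$, which is $\sS(Q^kx)$, thus lies in $\BF_1$.

\smallskip
A subextension of a finitely generated field extension is finitely generated. This proves the first assertion of the theorem. It also shows that the increasing chain of fields $\BK\big(x,\sS(x),\dots,\sS(Q^Nx)\big)$ stabilizes, which is the second assertion. \qed

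\subsection{Integral slope}

For the rest of this section, take $r=1$ and $d=0$, so that $Q=q$ and $z=y^2$. Set
$$
B(x)=\sum_{n\geq1}\beta_{n,1}\,x^n,\qquad B_k=B(q^kx),\qquad \sS_k=\sS(q^kx).
$$
Since $\Psi_k$ has the parity of $k$ as a function of $y$, formula \eqref{eq:mband} reads
\begin{equation}\label{eq:three}
(y+y^{-1})\Psi_0=\Psi_1+\frac{\sS_0}{\sS_{-1}}\,\Psi_{-1}.
\end{equation}

\begin{lemma}\label{lem:expansion}
We have
\begin{equation}\label{eq:a}
\frac{\sS_0}{\sS_{-1}}=1+B_0-B_{-1},
\end{equation}
as well as the expansions
$$
\Psi_k=y^k\big(1-B_{k-1}z^{-1}+O(z^{-2})\big)\ \text{ at }\infty,\qquad
\Psi_k=\sS_k\,y^k\big(1+B_{k+1}z+O(z^2)\big)\ \text{ at }0.
$$
\end{lemma}

\begin{proof}
For $e=1$, the total exponent of $q$ in the numerators of \eqref{eq:zagier} telescopes:
$$
\frac1n\sum_{i=1}^{k-1}(N_{i+1}-N_{i-1})N_i=N_{k-1}=n-n_k.
$$
On the other hand, $(1-q^{n_k}z)^{-1}=-q^{-n_k}z^{-1}+O(z^{-2})$. The coefficient of $z^{-1}$ in \eqref{eq:psi} is therefore $-B(x/q)$, which gives the expansion at $\infty$. The coefficient of $y^{-1}$ in \eqref{eq:three} at $\infty$ then gives \eqref{eq:a}.

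At $0$, write $\psi=\sS_0\big(1+\widetilde B(x)z+O(z^2)\big)$. The coefficient of $y$ in \eqref{eq:three} gives
$$
\widetilde B(x)-\widetilde B(x/q)=\sS_1/\sS_0-1=B_1-B_0.
$$
Since $\widetilde B(0)=0$, it follows that $\widetilde B=B_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus2}]
Put $\gamma=s^{-1}E(C)$. For $g=2$, we have $\zeta(z)=z^{-1}+\gamma+O(z)$ at $0$ and $\zeta(z)=z+\gamma+O(z^{-1})$ at $\infty$. By Lemma \ref{lem:expansion},
\begin{align*}
\se_1\Psi_0&=(1+sx)\,y+\big(x\gamma-qB_{-1}-xs^{-1}B_{-1}\big)y^{-1}+O(y^{-3})&&\text{at }\infty,\\
\se_1\Psi_0&=x\,\sS_0\big(s^{-1}y^{-3}+(\gamma+sB_1)y^{-1}\big)+O(y)&&\text{at }0.
\end{align*}
By Lemma \ref{lem:basis} and parity, $\se_1\Psi_0$ is a combination of $\Psi_1$, $\Psi_{-1}$ and $\Psi_{-3}$. Each of the two expansions determines the coefficient of $\Psi_{-1}$. Equating the results and using \eqref{eq:a}, we find
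$$
B_0-qB_{-1}+x\big(\gamma+sB_0-s^{-1}B_{-1}\big)=x\,(1+B_0-B_{-1})\big(\gamma+sB_1-s^{-1}B_{-2}\big).
$$
For $n\geq1$, the coefficient of $x^{n+1}$, divided by $1-q^{-n}$, gives
$$
\beta_{n+1,1}=\big(\gamma+s^{2n+1}+s^{-2n-1}\big)\beta_{n,1}
+\sum_{\substack{i+j=n\\ i,j\geq1}}\frac{1-q^{-i}}{1-q^{-n}}\big(sq^j-s^{-1}q^{-2j}\big)\beta_{i,1}\beta_{j,1}.
$$
Substituting $\beta_{n,1}=s^{-n^2}P_n/(q-1)$ yields the stated recursion.
\end{proof}

\begin{remark}
In genus two, the first steps are $P_2/P_1=1+qE(C)+q^3$ and
$$
P_3/P_1=\big(1+q^2E(C)+q^5\big)\big(1+qE(C)+q^3\big)+(q^2+q^4)P_1.
$$
The latter gives the known Betti numbers $1,0,1,4,3,8,9,12,20,\dots$ of the moduli space of rank three bundles with fixed determinant of degree one.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
The chosen factor of $p$ contributes to $b_n$ the product
$$
\prod_{i=1}^n\big(s^{2i-1}+s^{1-2i}-\alpha-\alpha^{-1}\big)=(-\alpha)^{-n}\prod_{i=1-n}^{n}\big(1-\alpha s^{2i-1}\big).
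$$
Put $z_0=(s\alpha)^{-1}$. Replacing $\alpha$ by $q\alpha$ multiplies this product by $q^{-n}(q^n-z_0)/(q^{-n}-z_0)$. Hence $\tau(x;z_0)=\tau'(qx)$. By Proposition \ref{prop:det}, the value of $\psi$ at $z=z_0$ is $\tau'(qx)/\tau(x)$. We insert this and \eqref{eq:ratio} into \eqref{eq:three}, and multiply by $y\,\tau(x)\tau(qx)$. The result is
$$
(1+z_0)\,\tau'(qx)\tau(qx)=z_0\,\tau'(q^2x)\tau(x)+\tau'(x)\tau(q^2x).
$$
It remains to replace $x$ by $x/q$ and to multiply by $s\alpha$.
\end{proof}

\section{The classical limit and the proof of Theorem \ref{thm:algebraic}}\label{sec:limit}

\subsection{Existence of the limit}

Let $\mathsf p$ be a polynomial of degree $g$ whose coefficients are independent variables, and let $\BK_0$ be the field they generate over $\BC$. We apply Subsection \ref{sub:general} with
$$
\BK=\BK_0(\rho),\qquad p(z)=\mathsf p(z+2+z^{-1}).
$$
Let $\mathcal O\subset\BK(y)$ be the localization of $\BK_0(y)[\rho]$ at the ideal $(\rho-1)$. A bar denotes reduction modulo $\rho-1$. For $f\in\mathcal O$, the quotient $\big(f(\rho^{\pm1}y)-f(y)\big)/(\rho-1)$ lies in $\mathcal O$ and reduces to $\pm y\,\partial_y\bar f$. A Laurent polynomial in $y$ lies in $\mathcal O$ if and only if its coefficients are regular at $\rho=1$.

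\begin{lemma}\label{lem:regular}
Write $\log\psi=(\rho-1)^{-1}\sum_{n\geq1}L_n(y)\,x^n$. Then every $L_n$ lies in $\mathcal O$, and $\bar L_n$ is regular at $0$ and vanishes at $\infty$. The coefficients of $\sm\psi$ and $\se_j\psi$ in the basis $\Psi_l$ are power series in $x$ with coefficients regular at $\rho=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, each $L_n$ is a fraction whose denominator is a product of factors $1-q^mz$ and whose numerator is a polynomial in $y$ of smaller degree. The denominator reduces to a power of $1-z$ of the same degree. So whenever $(\rho-1)^NL_n$ lies in $\mathcal O$, its reduction is regular at $0$ and vanishes at $\infty$.

Write $\se_j\psi=\sum_lc_l\Psi_l$, where $c_l=\delta_{lj}+\sum_{n\geq1}c_{l,n}x^n$. Dividing by $\psi$ gives
\begin{equation}\label{eq:divided}
y^j\frac{\psi(x,y/\rho)}{\psi(x,y)}+x\,y^{-j}\zeta(sz)\frac{\psi(x,\rho y)}{\psi(x,y)}
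=\sum_lc_l\,y^l\,\frac{\psi(Q^lx,y)}{\psi(x,y)}.
\end{equation}
Assume that $L_m$ and $c_{l,m}$ lie in $\mathcal O$ for all $m<n$. The coefficient of $x^n$ in \eqref{eq:divided} shows that
$$
\frac{L_n(y/\rho)-Q^{jn}L_n(y)}{\rho-1}-\sum_lc_{l,n}\,y^{l-j}\in\mathcal O.
$$
Suppose that $L_n$ has a pole of order $N\geq1$ along $\rho=1$, and let $L\neq0$ be the reduction of $(\rho-1)^NL_n$. Multiplying the last display by $(\rho-1)^N$ and reducing shows that $y\,\partial_yL+2jnL$ is a Laurent polynomial. Differentiation raises the order of a pole, so $L$ has no poles outside $0$ and $\infty$. By the first paragraph $L=0$, a contradiction.

Thus $L_n\in\mathcal O$, and then the $c_{l,n}$ are regular too. Once all $L_n$ lie in $\mathcal O$, the same comparison of coefficients applies to $\sm\psi$.
\end{proof}

Put $\Gamma=\sum_n\bar L_nx^n$, and define
$$
U=\exp(-y\,\partial_y\Gamma),\qquad Y=y\exp(2x\,\partial_x\Gamma).
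$$
The ratios $\psi(x,\rho^{\mp1}y)/\psi(x,y)$ reduce to $U^{\pm1}$, and $\Psi_l/\psi$ reduces to $Y^l$. Setting $y=0$, we see that $\sS(Qx)/\sS(x)$ has the limit
$$
F(x)=\exp\big(2x\,\partial_x\Gamma(x,0)\big).
$$

\subsection{A curve on a surface}

Let $\xi=x^{1/2}$ and $\BF'=\BK_0((\xi))$. Fix $j\equiv-d\pmod r$, and put
$$
\theta=y^r,\qquad A=\frac{y^jU}{\xi},\qquad
\bar\zeta=\frac{\mathsf p\big((\theta+\theta^{-1})^2\big)}{(\theta-\theta^{-1})^2}.
$$
We reduce \eqref{eq:divided} for $j$ and for $j+r$, together with its analogue for $\sm$. This gives Laurent polynomials $W,H,H'$ with coefficients in $\BF'$ such that
\begin{equation}\label{eq:param}
W(Y)=\theta+\theta^{-1},\qquad H(Y)=A+\frac{\bar\zeta}{A},\qquad H'(Y)=\theta A+\frac{\bar\zeta}{\theta A}.
\end{equation}
By \eqref{eq:mband}, we have
\begin{equation}\label{eq:W}
W=Y^r+\dots+F(x)^r\,Y^{-r}.
\end{equation}

By Lemma \ref{lem:regular}, we may expand at $y=\infty$ or at $y=0$ and solve for $y$ as a Laurent series in $Y$. We then have
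\begin{equation}\label{eq:ends}
\begin{aligned}
y&=Y\big(1+O(Y^{-1})\big),& U&=1+O(Y^{-1})&&\text{in }\BF'((Y^{-1})),\\
y&=F^{-1}Y\big(1+O(Y)\big),& U&=1+O(Y)&&\text{in }\BF'((Y)),
\end{aligned}
\end{equation}
and \eqref{eq:param} holds in both fields. From now on, $Y$ is the independent variable. Eliminating $\theta$ and $A$ from \eqref{eq:param} shows that $\varphi=(W,H,H')$ is a morphism from $\operatorname{Spec}\BF'[Y^{\pm1}]$ to the affine surface over $\BK_0$ given by
$$
X:\quad H^2+H'^2-WHH'+\mathsf p(W^2)=0.
$$

\begin{lemma}\label{lem:smooth}
The surface $X$ is smooth.
\end{lemma}

\begin{proof}
At a singular point we have $2H=WH'$ and $2H'=WH$. Then $H^2+H'^2-WHH'=0$, so $\mathsf p(W^2)=0$. As $\mathsf p$ is generic, this forces $W^2\neq4$, and hence $H=H'=0$. The derivative in $W$ now shows that $W$ is a multiple root of $\mathsf p(W^2)$, which is impossible for generic $\mathsf p$.
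\end{proof}

The residue form $\Omega=dW\wedge dH/(2H'-WH)$ is therefore regular and nowhere zero on $X$. In terms of \eqref{eq:param}, we have $2H'-WH=(\theta-\theta^{-1})(A-\bar\zeta/A)\neq0$. It follows that
\begin{equation}\label{eq:omega}
\Omega=d\log\theta\wedge d\log A=r\,d\log y\wedge d\log(U/\xi).
\end{equation}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
The series $F(x)$ is algebraic over $\BK_0(x)$.
\end{proposition}

\begin{proof}
Let $D$ be any $\BK_0$-linear derivation of the field $\BF'$, not necessarily continuous. Let it act coefficientwise on Laurent series in $Y^{\pm1}$, and put $\partial=Y\partial_Y$. Both $D\varphi$ and $\partial\varphi$ are sections of $\varphi^*T_X$, so
$$
\lambda_D=\Omega(\partial\varphi,D\varphi)\in\BF'[Y^{\pm1}].
$$
By \eqref{eq:omega}, in either of the fields of \eqref{eq:ends} we have
$$
\lambda_D=r\left(\frac{\partial y}{y}\Big(\frac{DU}{U}-\frac{D\xi}{\xi}\Big)-\frac{Dy}{y}\cdot\frac{\partial U}{U}\right).
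$$
By \eqref{eq:ends}, this is $-rD\xi/\xi+O(Y^{-1})$ at $\infty$ and $-rD\xi/\xi+O(Y)$ at $0$. Since $\lambda_D$ is a Laurent polynomial, we conclude that
$$
\lambda_D=-r\,D\xi/\xi.
$$

Taking $D=\xi\partial_\xi$ shows that $\partial\varphi$ vanishes nowhere. Now suppose that $Dx=0$. Then $\lambda_D=0$, so $D\varphi=f\,\partial\varphi$ for some $f\in\BF'[Y^{\pm1}]$. In particular, $DW=f\,\partial W$. By \eqref{eq:W}, the extreme exponents of $\partial W$ are $-r$ and $r$, while all exponents of $DW$ lie between $-r$ and $r-1$. This forces $f=0$, and hence $D(F^r)=0$.

Thus $F$ is killed by every derivation of $\BF'$ over $\BK_0(x)$. In characteristic zero, such an element is algebraic over $\BK_0(x)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:algebraic}}

The coefficients of $\sS(Qx)/\sS(x)$ are polynomials in the coefficients of $\mathsf p$, and they are regular at $\rho=1$ by Lemma \ref{lem:regular}. We may therefore specialize $\mathsf p$ before or after taking the limit. For Hodge polynomials, use $u$ and $\rho$ as independent variables, so that $v=s^2/u$. At $\rho=1$, the polynomial $\mathsf p$ becomes
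$$
\mathsf p_u(w)=(w-2-u-u^{-1})^g.
$$
Let $F_u$ be the corresponding specialization of $F$.

We first check that $F_u$ is algebraic. By Proposition \ref{prop:rigid}, there is a nonzero polynomial relation among $x$, $F$ and the coefficients of $\mathsf p$. Substitute $\mathsf p=\mathsf p_u+h\,\mathsf p_1$, where $h$ and the coefficients of $\mathsf p_1$ are new variables. Divide the relation by the largest possible power of $h$, and set $h=0$. We obtain a nonzero polynomial which annihilates $F_u$. Extracting the coefficient of a suitable monomial in the coefficients of $\mathsf p_1$ shows that $F_u$ is algebraic over $\BC(u,x)$.

It remains to identify $F_u$. Put $m_k=(1-g)k^2r^2=1-\dim M(kr,kd)$. By \eqref{eq:mr},
$$
\frac{\sS(Qx)}{\sS(x)}=\prod_{k\geq1}\prod_{a,b}\prod_{i=0}^{k-1}
\big(1-(-s)^{m_k}u^av^bq^ix^{kr}\big)^{-(-1)^{m_k+a+b}\,ih^{a,b}(M(kr,kd))}.
$$
At $\rho=1$, we have $s=q=1$ and $v=u^{-1}$. Since $m_k\equiv(g-1)kr\pmod2$, the product becomes the series of Theorem \ref{thm:algebraic}, evaluated at $t=(-1)^{(g-1)r}x^r$. That series is therefore algebraic over $\BC(u,t)$. \qed

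\end{document}
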